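\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ecd}{ecd}

\begin{document}
\title{A Short Proof of the Spectral Sequence for Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's spectral sequence, which relates the cohomology $H^*(G,\cP;\Z G)$ of a relatively hyperbolic pair to that of its sufficiently long Dehn fillings. The proof uses no earlier result on Dehn fillings. Its main step is a direct construction of a spanning tree in the coned-off Cayley graph that is invariant under the kernel of the filling. The $F_\infty$ hypotheses of the original theorem are not needed.
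\end{abstract}
\maketitle

\section{Introduction}

A Dehn filling of a relatively hyperbolic pair $(G,\cP)$ is the quotient $(\bar G,\bar\cP)$ obtained by killing a normal subgroup $N_i$ of each $P_i\in\cP$. Osin \cite{Osin07} and Groves and Manning \cite{GM08} showed that long fillings are again relatively hyperbolic. Motivated by the topology of the Bowditch boundary, Wang \cite[Theorem 1.1]{Wang} described the effect of filling on cohomology with group ring coefficients. He proved the following theorem when both pairs are of type $F_\infty$.

\begin{restatable}{theorem}{MainThm}\label{thm: main}
Let $(G,\cP)$ be a relatively hyperbolic pair of finitely generated groups, and put $n=\ecd(G,\cP)$. Every sufficiently long Dehn filling $(\bar G,\bar\cP)$, with $\bar G=G/K$, admits a first quadrant spectral sequence
\[
E^2_{pq}=H_p\bigl(K;H^{n-q}(G,\cP;\Z G)\bigr)\Rightarrow H^{n-(p+q)}(\bar G,\bar\cP;\Z\bar G)
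\]
in which $d^r$ has bidegree $(-r,r-1)$.
\end{restatable}

The number $\ecd(G,\cP)$ is the top degree in which $H^*(G,\cP;\Z G)$ is nonzero. It is finite by Corollary \ref{cor: ecd}.

\subsection{Earlier Proofs}
The geometric input to Wang's proof is the Cohen--Lyndon property: $K$ is a free product of conjugates of the $N_i$, with one factor for each coset of each $\bar P_i$ in $\bar G$. He quotes this from Groves, Manning and Sisto \cite[Theorem 4.8]{GMS} and from Sun \cite{Sun}. He also quotes the equality $K\cap P_i=N_i$, and he deduces that $n$ is finite from the comparison with the Bowditch boundary in \cite{MW}. He then glues classifying spaces, compares the compactly supported cohomology of two cusped spaces, and applies the hyperhomology spectral sequence. Petrosyan and Sun \cite{PS} later gave an algebraic comparison of the two pairs in the form of an excision theorem, which also rests on the Cohen--Lyndon property.

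Free product decompositions of $K$ go back to Dahmani, Guirardel and Osin \cite{DGO}, who develop ideas of Gromov into an induction over subspaces called windmills. Bestvina, Dickmann, Domat, Kwak, Patel and Stark \cite{BDD} shortened that proof, building on work of Clay, Mangahas and Margalit \cite{CMM}. They pass to a projection complex and use windmills there to make $K$ act on a tree.

\subsection{The Method}
We also make $K$ act on a tree, but without windmills or projection complexes. We write down a fundamental domain in the coned-off Cayley graph by a shortlex rule, as one does for a minimal Schreier transversal. If its translates closed up into a loop, then a single geodesic hexagon would exhibit a short element of some $N_i$. This argument takes about a page (Proposition \ref{prop: tree}) and proves both the Cohen--Lyndon property and $K\cap P_i=N_i$. It is the new part of this paper.

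The rest is algebra. The tree shows that the module defining relative cohomology is projective over $K$; see \cite{JLS} for a characterization of the Cohen--Lyndon property in similar terms. As a result, one bounded complex computes the cohomology of $(G,\cP)$ and, after taking coinvariants, that of $(\bar G,\bar\cP)$. This replaces the classifying spaces and the boundary, and it makes convergence automatic. The last step, hyperhomology, is the same as Wang's.

\subsection{Generalizations}
Theorem \ref{thm: main} allows torsion and puts no finiteness condition on the filling. Wang also records variants for pairs that are not relatively hyperbolic \cite[Section 4]{Wang}. We do not treat those variants.

\subsection{Outline}
Section \ref{sec: prelim} collects background, none of which involves fillings. Section \ref{sec: filling} constructs the tree, and Section \ref{sec: main} deduces Theorem \ref{thm: main}.

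\section{Preliminaries}\label{sec: prelim}

\subsection{Hyperhomology}
We write $M_K$ for the coinvariants of a $\Z K$-module $M$. Up to a shift of degrees, the following is in \cite[Section VII.5]{Brown}.

\begin{theorem}\label{thm: hyper}
For any group $K$ and any bounded chain complex $D$ of free $\Z K$-modules, there is a convergent spectral sequence
\[
E^2_{pq}=H_p(K;H_q(D))\Rightarrow H_{p+q}(D_K)
\]
in which $d^r$ has bidegree $(-r,r-1)$.
\end{theorem}

\subsection{Relative Cohomology}
In a \emph{group pair} $(G,\cP)$, we take $\cP=\{P_1,\dots,P_m\}$ to be an indexed family of subgroups with $m\ge1$. Put $G/\cP=\bigsqcup_iG/P_i$. For a set $W$, let $\Delta(W)$ be the kernel of the augmentation $\Z W\to\Z$. Following Bieri and Eckmann \cite{BE}, set
\[
H^i(G,\cP;M)=\Ext^{i-1}_G(\Delta(G/\cP),M).
\]
Right multiplication on $\Z G$ makes $H^i(G,\cP;\Z G)$ a $\Z G$-module. The \emph{essential cohomological dimension} $\ecd(G,\cP)$ is the supremum of the $i$ for which this module is nonzero, or $1$ if there is no such $i$.

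\begin{definition}
A \emph{model} for $(G,\cP)$ is a bounded chain complex $C$ of $\Z G$-modules such that
\begin{enumerate}
\item each $C_j$ is a finite direct sum of modules $\Z[G/F]$ with $F$ finite, and
\item $H_1(C)\cong\Delta(G/\cP)$, while $H_j(C)=0$ for $j\neq1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: model computes}
If $C$ is a model for $(G,\cP)$, then $H^i(G,\cP;\Z G)\cong H^i(\Hom_G(C,\Z G))$ as $\Z G$-modules for all $i$.
\end{lemma}
\begin{proof}
Free modules over a finite group $F$ are coinduced, so
\[
\Ext^s_G(\Z[G/F],\Z G)=H^s(F;\Z G)=0\quad\text{for }s>0.
\]
Hence $\Hom_G(C,\Z G)$ computes the hyper-Ext groups $\Ext_G^i(C,\Z G)$. By condition (2), these are $\Ext_G^{i-1}(\Delta(G/\cP),\Z G)$. Both identifications are natural, so they respect right multiplication.
\end{proof}

\subsection{Relatively Hyperbolic Groups}
All graphs are simplicial, with edges of length $1$, and all paths are edge paths. Fix a finite generating set of $G$ that contains a generating set of each $P_i$. The Cayley graph has two standard enlargements.

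The \emph{coned-off graph} $\Gamma$ has vertex set $V=G\sqcup G/\cP$, and each coset is joined by an edge to each of its elements. It is \emph{fine} if each edge lies in only finitely many embedded circuits of each length.

The \emph{cusped graph} $X$ is formed by attaching a combinatorial horoball, with vertex set $w\times\{0,1,2,\dots\}$, along each coset $w\in G/\cP$ \cite[Section 3]{GM08}. The second coordinate is the \emph{depth}, and it changes by at most $1$ along an edge. The graph $X$ is locally finite, and $G$ acts freely on its vertices with finitely many orbits at each depth.

The pair $(G,\cP)$ is \emph{relatively hyperbolic} if $X$ is hyperbolic or, equivalently, if $\Gamma$ is hyperbolic and fine \cite[Theorem 3.25]{GM08}. We assume this from now on. The next construction appears in Franceschini \cite[Section 4]{Fra}.

\begin{prop}\label{prop: model}
The pair $(G,\cP)$ has a model.
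\end{prop}
\begin{proof}
Let $B_w$ be the part of the horoball over $w$ at depth at least $t\ge1$. These subgraphs are disjoint, and for $t$ large they are convex in $X$ \cite[Lemma 3.26]{GM08}. Let $R$ be the Rips complex whose simplices are the sets of vertices of $X$ of diameter at most $\kappa$, and let $R_w$ be its full subcomplex on $B_w$. The Rips complex of a $\delta$-hyperbolic graph is contractible for $\kappa\ge4\delta+6$ \cite[Proposition III.$\Gamma$.3.23]{BH}. So we may choose $\kappa$ such that $R$ and all the $R_w$ are contractible.

Simplices of $R$ have finite stabilizers. A simplex with a vertex of depth at least $t+\kappa$ lies in some $R_w$, so only finitely many orbits of simplices lie outside $\bigsqcup_w R_w$. After barycentric subdivision, simplices can be oriented invariantly. Then $C=C_*(R,\bigsqcup_wR_w)$ is bounded and satisfies (1), and the long exact sequence of the pair gives (2).
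\end{proof}

Since a model is bounded, Lemma \ref{lem: model computes} has the following consequence.

\begin{cor}\label{cor: ecd}
The number $\ecd(G,\cP)$ is finite.
\end{cor}

\subsection{Angles}
Let $d$ be the metric on $\Gamma$, and fix an integer $\delta$ such that its geodesic triangles are $\delta$-thin. That is, points with the same image in the comparison tripod are at most $\delta$ apart. For neighbors $a,b$ of a vertex $v$, the \emph{angle} $\angle_v(a,b)\in[0,\infty]$ is the least length of a path from $a$ to $b$ that avoids $v$. Angles at $v$ satisfy the triangle inequality.

\begin{definition}
A \emph{hexagon at $v$} is a nontrivial closed path that starts and ends at $v$, does not otherwise visit $v$, and is a concatenation of at most six geodesics. Its \emph{feet} are its second and penultimate vertices, which may coincide.
\end{definition}

The following estimate is standard; compare \cite{DY} for triangles and \cite{Osin07} for polygons.

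\begin{lemma}\label{lem: angle}
The feet $a,b$ of a hexagon at $v$ satisfy $\angle_v(a,b)\le4(8\delta+2)$.
\end{lemma}
\begin{proof}
Geodesics from $v$ to the other corners divide the hexagon into at most four triangles. So it suffices to prove $\angle_v(a,b)\le8\delta+2$ when $a$ and $b$ lie on the sides $[v,x]$ and $[v,y]$ of a geodesic triangle with $v\notin[x,y]$. Let $x'\in[v,x]$ be the vertex at distance $\min\{\delta+1,d(v,x)\}$ from $v$, and define $y'$ in the same way.

If the Gromov product $(x\cdot y)_v$ is at least $\delta+1$, then $d(x',y')\le\delta<d(v,x')$. The piecewise geodesic path through $a,x',y',b$ then avoids $v$ and has length at most $3\delta$.

Otherwise, some vertex $x''\in[x,y]$ is joined to $x'$ by a path of length at most $\delta$ that avoids $v$. Indeed, either $x'=x$, or $d(v,x')=\delta+1>(x\cdot y)_v$ and thinness applies. Choose $y''$ likewise. Both lie within $2\delta+1$ of $v$, so the segment of $[x,y]$ between them has length at most $4\delta+2$. The resulting path through $a,x',x'',y'',y',b$ avoids $v$ and has length at most $8\delta+2$.
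\end{proof}

\section{Dehn Filling}\label{sec: filling}

\begin{definition}
Choose normal subgroups $N_i\trianglelefteq P_i$, and let $K$ be the normal closure of their union in $G$. The associated \emph{Dehn filling} $(\bar G,\bar\cP)$ consists of $\bar G=G/K$ and the images $\bar P_i$ of the $P_i$. A statement holds for \emph{sufficiently long} fillings if it holds whenever all the $N_i$ miss a certain fixed finite subset of $G\setminus\{1\}$.
\end{definition}

\begin{notation}
For a vertex $v$ of $\Gamma$, put $N_v=gN_ig^{-1}$ if $v=gP_i$, and $N_v=\{1\}$ if $v\in G$. Then $N_v$ fixes $v$, we have $N_{gv}=gN_vg^{-1}$, and the groups $N_v$ generate $K$.
\end{notation}

Hyperbolicity and fineness enter this section only through the next lemma.

\begin{lemma}\label{lem: no hexagon}
For sufficiently long fillings, no hexagon at a vertex $v$ has feet $a$ and $ka$ with $k\in N_v\setminus\{1\}$.
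\end{lemma}
\begin{proof}
Given such a hexagon, we have $a\in G$ and $v=aP_i$ for some $i$. By Lemma \ref{lem: angle}, the element $p=a^{-1}ka\in N_i\setminus\{1\}$ satisfies $\angle_{P_i}(1,p)\le4(8\delta+2)$. So $p$ lies on an embedded circuit of length at most $4(8\delta+2)+2$ through the edge from $1$ to $P_i$. By fineness there are only finitely many such $p$, and we require the $N_i$ to miss them.
\end{proof}

\begin{prop}\label{prop: tree}
For sufficiently long fillings, $\Gamma$ has a $K$-invariant spanning tree $S$ such that $K$ acts on $S$ without inversions, edge stabilizers are trivial, the stabilizer of each vertex $v$ is $N_v$, and $S/K$ is a tree.
\end{prop}
\begin{proof}
Assume the conclusion of Lemma \ref{lem: no hexagon}.

\smallskip\noindent\emph{Step 1: The fundamental domain.}
Enumerate $V$ and fix $o\in V$. Well-order the paths starting at $o$, first by length and then lexicographically. Let $\sigma_v$ be the least path from $o$ to $v$. It is a geodesic, and each of its initial segments is again a least path. Well-order $V$ by declaring $u<v$ when $\sigma_u$ precedes $\sigma_v$. In particular, $u\le v$ implies $d(o,u)\le d(o,v)$. Put
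\[
K_{<v}=\langle N_u: u<v\rangle,
\]
and call $v$ \emph{minimal} if $v\le kv$ for all $k\in K_{<v}$.

If $v$ is minimal, so is every vertex $u$ of $\sigma_v$. To see this, write $\sigma_v=\sigma_u\cdot\tau$. If $ku<u$ for some $k\in K_{<u}\le K_{<v}$, then $\sigma_{ku}\cdot k\tau$ is a path to $kv$ that precedes $\sigma_v$, so $kv<v$. Thus the paths $\sigma_v$ with $v$ minimal form a tree $T$, rooted at $o$, whose vertices are exactly the minimal ones. Along an embedded path in $T$ the vertices first decrease and then increase, where either part may be empty.

Form the abstract free product $\hat K$ of the groups $N_v$, for $v$ a vertex of $T$. Let $S$ be the Bass--Serre tree of the tree of groups on $T$ with these vertex groups and trivial edge groups \cite[Section I.4.4]{Serre}. So $\hat K$ acts on $S$ without inversions and with trivial edge stabilizers, $T\subseteq S$ meets each orbit of vertices or edges exactly once, and $v\in T$ has stabilizer $N_v$. There are natural maps
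\[
\rho\colon S\to S/\hat K=T,\qquad \varphi\colon\hat K\to K,\qquad f\colon S\to\Gamma,
\]
where $f$ is the $\varphi$-equivariant extension of the inclusion of $T$. Since $N_{gv}=gN_vg^{-1}$,
\begin{equation}\label{eq: stabilizers}
\text{$\varphi$ maps the stabilizer of each vertex $x\in S$ isomorphically onto $N_{f(x)}$.}
\end{equation}
We will show that $f$ is bijective on vertices.

\smallskip\noindent\emph{Step 2: Surjectivity.}
Suppose that $f(S)$ contains all $u<v$. Then $K_{<v}\le\varphi(\hat K)$ by \eqref{eq: stabilizers}. Either $v$ is minimal, or $v=ku$ with $k\in K_{<v}$ and $u<v$. In both cases $v\in f(S)$. By induction, $f(S)$ contains $V$.

\smallskip\noindent\emph{Step 3: Straight paths.}
Call a nontrivial path in $S$ \emph{straight} if $\rho$ embeds it in $T$. We claim that the image under $f$ of a straight path has distinct endpoints and is a concatenation of at most two geodesics.

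Let $x_0,\dots,x_\ell$ be straight. The largest of the vertices $\rho(x_j)$ occurs at an end. After reversing and translating the path, we may assume that this largest vertex is $v=x_0$ and that the first edge lies in $T$. If the edge entering $x_j$ lies in $gT$, then the edge leaving $x_j$ lies in $ghT$ for some $h\in N_{\rho(x_j)}$. As $\rho(x_j)<v$ for $j\ge1$, it follows that
\[
f(x_\ell)=ku,\quad\text{where }k\in K_{<v}\text{ and }u=\rho(x_\ell)<v.
\]
Minimality gives $k^{-1}v\ge v>u$, so $f(x_\ell)\neq v$. If the vertices $\rho(x_j)$ decrease throughout, then they lie along $\sigma_v$, and
\[
d(v,ku)=d(k^{-1}v,u)\ge d(o,k^{-1}v)-d(o,u)\ge d(o,v)-d(o,u)=\ell.
\]
So in this case the image is a geodesic. Every straight path splits into at most two paths with monotone projections, which proves the claim.

\smallskip\noindent\emph{Step 4: Injectivity.}
Suppose that $f$ is not injective on vertices. Let $\gamma$ be a shortest nontrivial segment in $S$ whose endpoints have the same image $z$. Then $f$ identifies no other pair of vertices of $\gamma$. Call an interior vertex of $\gamma$ a \emph{fold} if the two edges of $\gamma$ at that vertex have the same image under $\rho$. Since $T$ is a tree, the folds cut $\gamma$ into straight paths. By Step 3 there is at least one fold.

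Choose a fold $x$ for which $v=f(x)$ is as far as possible from $z$, and let $[y_-,x]$ and $[x,y_+]$ be the two straight pieces that meet at $x$. Each of $y_\pm$ is another fold or an endpoint of $\gamma$. Therefore $f(y_\pm)\neq v$ and $d(z,f(y_\pm))\le d(z,v)$, so geodesics from $z$ to $f(y_\pm)$ avoid $v$. By Step 3, the closed path
\[
f([x,y_+])\cdot[f(y_+),z]\cdot[z,f(y_-)]\cdot f([y_-,x])
\]
is a hexagon at $v$. The two edges of $\gamma$ at $x$ are distinct and have the same image in $T$, so a nontrivial element of the stabilizer of $x$ takes one to the other. By \eqref{eq: stabilizers}, a nontrivial element of $N_v$ takes one foot of the hexagon to the other. This contradicts Lemma \ref{lem: no hexagon}.

\smallskip
Thus $f$ identifies $S$ with a spanning tree of $\Gamma$. By \eqref{eq: stabilizers}, the image of $\varphi$ contains every $N_v$, so it is $K$. The kernel of $\varphi$ fixes every vertex of $S$, so it is trivial, again by \eqref{eq: stabilizers}. Hence $\varphi$ is an isomorphism, and the action of $K$ has the stated properties.
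\end{proof}

\begin{remark}
Taking $v=P_i$ gives $K\cap P_i=N_i$. The isomorphism $\varphi$ is the Cohen--Lyndon decomposition of $K$.
\end{remark}

\begin{cor}\label{cor: projective}
For sufficiently long fillings, $\Delta(G/\cP)$ is a projective $\Z K$-module, and the natural map $\Delta(G/\cP)_K\to\Delta(\bar G/\bar\cP)$ is an isomorphism of $\Z\bar G$-modules.
\end{cor}
\begin{proof}
Since $S$ and $S/K$ are trees, their boundary maps give isomorphisms
\[
C_1(S)\cong\Delta(V),\qquad C_1(S)_K=C_1(S/K)\cong\Delta(V/K).
\]
So $\Delta(V)$ is free over $\Z K$, and the natural map $\Delta(V)_K\to\Delta(V/K)$ is an isomorphism. The $G$-set $V=G\sqcup G/\cP$ retracts onto $G/\cP$ by $g\mapsto gP_1$, and $(G/\cP)/K=\bar G/\bar\cP$. The result follows because a retract of a free module is projective and a retract of an isomorphism is an isomorphism.
\end{proof}

\begin{cor}\label{cor: finite}
If $F\le G$ is finite, then $F\cap K=\{1\}$ for sufficiently long fillings.
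\end{cor}
\begin{proof}
Let $h\in F\setminus\{1\}$. Every torsion element of $K$ fixes a vertex of the tree $S$, so if $h$ fixes no point of $V$, then $h\notin K$. Otherwise, choose once and for all a vertex $v=gP_i$ fixed by $h$, and require that $g^{-1}hg\notin N_i$. Then $h\notin N_v$. Since $N_v$ is the stabilizer of $v$ in $K$, we get $h\notin K$.
\end{proof}

\section{The Main Theorem}\label{sec: main}

\MainThm*

\begin{proof}
Fix a model $C$ for $(G,\cP)$, using Proposition \ref{prop: model}. It has finitely many summands $\Z[G/F]$ in total. Take the filling long enough that Corollary \ref{cor: projective} holds and that, by Corollary \ref{cor: finite}, each of these subgroups $F$ meets $K$ trivially. Since $K$ is normal, it then acts freely on $G/F$ and on $F\backslash G$.

In particular, $C$ is a bounded complex of free $\Z K$-modules with homology only in degree $1$. Theorem \ref{thm: hyper} gives $H_j(C_K)\cong H_{j-1}(K;\Delta(G/\cP))$. For $j=1$ this isomorphism comes from the $\bar G$-equivariant edge map $H_1(C)_K\to H_1(C_K)$. By Corollary \ref{cor: projective}, the homology of $C_K$ is therefore $\Delta(\bar G/\bar\cP)$ in degree $1$ and zero elsewhere. Also $\Z[G/F]_K=\Z[\bar G/\bar F]$, where $\bar F$ is the image of $F$. So $C_K$ is a model for $(\bar G,\bar\cP)$.

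Now define bounded chain complexes
\[
D_q=\Hom_G(C_{n-q},\Z G),\qquad
\bar D_q=\Hom_G(C_{n-q},\Z\bar G)=\Hom_{\bar G}((C_K)_{n-q},\Z\bar G).
\]
The projection $\Z G\to\Z\bar G$ induces a chain map $D\to\bar D$, which is a direct sum of the maps of invariants $(\Z G)^F\to(\Z\bar G)^{\bar F}$. The elements $\sum_{h\in F}hg$, for $Fg\in F\backslash G$, form a $\Z$-basis of $(\Z G)^F$, and $K$ permutes them freely on the right. Since $F\to\bar F$ is bijective, they map to the corresponding basis elements of $(\Z\bar G)^{\bar F}$, which are indexed by $\bar F\backslash\bar G=F\backslash G/K$. Hence $D$ is a complex of free $\Z K$-modules and $D_K\cong\bar D$.

Applying Lemma \ref{lem: model computes} to the two models gives
\[
H_q(D)\cong H^{n-q}(G,\cP;\Z G),\qquad H_j(D_K)\cong H^{n-j}(\bar G,\bar\cP;\Z\bar G).
\]
Theorem \ref{thm: hyper} for $D$ is now the required spectral sequence. By the definition of $n$, its second page vanishes for $q<0$.
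\end{proof}

\begin{thebibliography}{BDD{\etalchar{+}}20}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BDD+20]{BDD}
M.~Bestvina, R.~Dickmann, G.~Domat, S.~Kwak, P.~Patel, and E.~Stark.
\newblock Free products from spinning and rotating families.
\newblock arXiv:2010.10735, 2020.

\bibitem[BE78]{BE}
R.~Bieri and B.~Eckmann.
\newblock Relative homology and Poincar\'e duality for group pairs.
\newblock {\em J. Pure Appl. Algebra}, 13(3):277--319, 1978.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, 1999.

\bibitem[Bro82]{Brown}
K.~S. Brown.
\newblock {\em Cohomology of groups}.
\newblock Springer-Verlag, 1982.

\bibitem[CMM20]{CMM}
M.~Clay, J.~Mangahas, and D.~Margalit.
\newblock Right-angled Artin groups as normal subgroups of mapping class groups.
\newblock arXiv:2001.10587, 2020.

\bibitem[DGO17]{DGO}
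F.~Dahmani, V.~Guirardel, and D.~Osin.
\newblock Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces.
\newblock {\em Mem. Amer. Math. Soc.}, 245(1156), 2017.

\bibitem[DY08]{DY}
F.~Dahmani and A.~Yaman.
\newblock Symbolic dynamics and relatively hyperbolic groups.
\newblock {\em Groups Geom. Dyn.}, 2, 2008. arXiv:math/0209010.

\bibitem[Fra18]{Fra}
F.~Franceschini.
\newblock A characterization of relatively hyperbolic groups via bounded cohomology.
\newblock {\em Groups Geom. Dyn.}, 12, 2018. arXiv:1505.04465.

\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning.
\newblock Dehn filling in relatively hyperbolic groups.
\newblock {\em Israel J. Math.}, 168:317--429, 2008.

\bibitem[GMS19]{GMS}
D.~Groves, J.~F. Manning, and A.~Sisto.
\newblock Boundaries of Dehn fillings.
\newblock {\em Geom. Topol.}, 23(6):2929--3002, 2019.

\bibitem[JLS25]{JLS}
A.~Jaikin-Zapirain, M.~Linton, and P.~S\'anchez-Peralta.
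\newblock Group pairs, coherence and Farrell--Jones Conjecture for $K_0$.
\newblock arXiv:2510.23518, 2025.

\bibitem[MW20]{MW}
J.~F. Manning and O.~H. Wang.
\newblock Cohomology and the Bowditch boundary.
\newblock {\em Michigan Math. J.}, 69(3):633--669, 2020.

\bibitem[Osi07]{Osin07}
D.~V. Osin.
\newblock Peripheral fillings of relatively hyperbolic groups.
\newblock {\em Invent. Math.}, 167(2):295--326, 2007.

\bibitem[PS19]{PS}
N.~Petrosyan and B.~Sun.
\newblock Cohomology of group theoretic Dehn fillings II.
\newblock arXiv:1908.01290, 2019.

\bibitem[Ser80]{Serre}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, 1980.

\bibitem[Sun20]{Sun}
B.~Sun.
\newblock Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems.
\newblock {\em J. Algebra}, 542:277--307, 2020.

\bibitem[Wan21]{Wang}
O.~H. Wang.
\newblock A spectral sequence for Dehn fillings.
\newblock {\em Algebr. Geom. Topol.}, 21(5):2257--2272, 2021.

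\end{thebibliography}
\end{document}
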